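# The Mézard–Romagny–Tossici conjecture is false, but holds after wild base change

Claude

*Autonomous unpublished manuscript*

**Abstract.** Mézard, Romagny and Tossici conjectured that every finite flat model of $\mu_{p^n}$ over a discrete valuation ring is a Kummer group scheme, that is, the kernel of an isogeny of Kummer–Artin–Schreier–Witt type. We disprove this for every prime $p$. We prove the conjecture for $n=3$. For larger $n$ and perfect residue field, we show that every model becomes Kummer after adjoining a $p^{n-3}$-th root of a uniformizer. The counterexamples show that the exponent $n-3$ has the optimal order of growth.

## 1. Introduction

Let $R$ be a discrete valuation ring with fraction field $K$, uniformizer $\pi$, valuation $v$, and residue field $k$ of characteristic $p$. We allow $v(p)=\infty$. All group schemes are commutative. A *model* of $\mu_{p^n}$ is a finite flat $R$-group scheme with generic fibre $\mu_{p^n,K}$. Equivalently, it is a Hopf order in $K[\mathbb Z/p^n]$.

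For $0\ne\lambda\in R$, let $\mathcal G^\lambda=\operatorname{Spec}R[X,(1+\lambda X)^{-1}]$, with group law $X+Y+\lambda XY$. If $\lambda^{p-1}\mid p$, let $H_\lambda$ be the kernel of the isogeny
$$\mathcal G^\lambda\to\mathcal G^{\lambda^p},\qquad X\mapsto \big((1+\lambda X)^p-1\big)/\lambda^p .$$
A *filtered group* of type $(\lambda_1,\dots,\lambda_n)$ is a tower of extensions
$$0\to\mathcal G^{\lambda_j}\to\mathcal E_j\to\mathcal E_{j-1}\to0\qquad(1\le j\le n,\ \ \mathcal E_0=0).$$

Let $G$ be finite flat of order $p^n$. A *filtered embedding* of $G$ is a closed immersion of groups $G\subset\mathcal E_n$ such that the image of $G_K$ in $\mathcal E_{j,K}$ has order $p^j$ for all $j$. We call $G$ *Kummer* if it has a filtered embedding for which all the groups $G\cap\ker(\mathcal E_n\to\mathcal E_j)$ are flat. In that case $\mathcal E_n/G$ is filtered of type $(\lambda_1^p,\dots,\lambda_n^p)$.

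For models of $\mu_{p^n}$, the papers [MRT1, MRT2] also normalize the generic fibre of $\mathcal E_n\to\mathcal E_n/G$ to be the Kummer isogeny
$$\Theta(T_1,\dots,T_n)=(T_1^p,\;T_2^pT_1^{-1},\;\dots,\;T_n^pT_{n-1}^{-1}).$$
Our positive results for $\mu_{p^n}$ have this normalization. Our negative result excludes all filtered embeddings.

**Conjecture** (Mézard–Romagny–Tossici [MRT1, §1.2]). *Every model of $\mu_{p^n}$ is a Kummer group scheme.*

It is stated there for $R$ complete of mixed characteristic with perfect residue field. A version for all diagonalizable $p$-groups appears in [To2, §5]. The conjecture asks whether Sekiguchi–Suwa theory accounts for all models.

### Previous results

- The conjecture holds for $n=1$ (Waterhouse–Weisfeiler [WW]) and for $n=2$ (Tossici [To1]). Tossici also treats arbitrary groups of order $p^2$ in mixed characteristic, after extending $R$.
- If $\zeta_{p^n}\in R$, the constant model $\mathbb Z/p^n$ is Kummer. This is the Kummer–Artin–Schreier–Witt theory of Sekiguchi and Suwa [SS2], reproved in [DN].
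- For $n=3$, [MRT1] gives evidence by comparing the parameters of Kummer groups with those of Breuil–Kisin modules.
- Amano [Am] describes the Cartier duals of two-dimensional kernels in terms of Witt vectors.

### New results

Put $N=p^2+p+1$ and $c_p=N(p^2+4)-3$.

**Theorem A.** *Let $p$ be any prime, let $r\ge0$, and let $n\ge c_p(r+2N+5)$. There is an integer $e_0=e_0(p,r,n)$ with the following property. Over every $R$ with $v(p)\ge e_0$ there is a model $G$ of $\mu_{p^n}$ such that $G_{R'}$ has no filtered embedding, for any extension of discrete valuation rings $R'/R$ whose ramification index is not divisible by $p^{r+1}$.*

Thus the conjecture is false for every $p$ and every residue field, even if tame base change is allowed. For $p=2$ one may take $n=1007$.

**Theorem B.** *Let $G$ be a model of $\mu_{p^n}$ over $R$.*

1. *If $n\le3$, then $G$ is Kummer.*
2. *If $n\ge3$ and $k$ is perfect, then $G$ is Kummer over $R[\pi^{1/p^{n-3}}]$.*

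For $n\ge3$, let $r_p(n)$ be the least $r$ such that every model of $\mu_{p^n}$, over every $R$ with perfect residue field, is Kummer over $R[\pi^{1/p^r}]$. Theorems A and B give
$$n/c_p-2N-5<r_p(n)\le n-3 .$$

**Theorem C.** *Let $R$ be complete, and let $G$ be finite flat of order $p^n$ with $G_K$ of multiplicative type (this is automatic if $\operatorname{char}K=0$). Then $G$ is Kummer over the ring of integers of a finite extension of $K$.*

We do not determine the smallest $n$ for which the conjecture fails.

All three theorems concern one question: does a character of a finite group over $R/\lambda$ extend to the ambient smooth group? For models of $\mu_{p^n}$, the obstruction is killed by extracting $p$-th roots, which gives Theorem B. For Theorem A we must obstruct every choice of ambient group. We construct a model for which any filtered embedding would lift the point–line configuration of $\mathbb P^2(\mathbb F_p)$ to Witt vectors of length two.

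## 2. Standard facts

**(F1) Order $p$** ([WW], [To1, §1]). Every model of $\mu_p$ is some $H_\lambda$, with tautological character $1+\lambda X$. A homomorphism $H_\lambda\to H_{\lambda'}$ that is generically an isomorphism exists if and only if $\lambda'\mid\lambda$.

If $H_\lambda\to\mathcal G^\mu$ is a closed immersion, then $v(\mu)=v(\lambda)$. Indeed, the coordinate of $\mathcal G^\mu$ pulls back to $((1+\lambda X)^c-1)/\mu$ with $0<c<p$, and this function must be integral and nonzero modulo $\pi$.

**(F2) Extensions** ([SS1, Theorem 2.19.1]). Let $A$ be an Artinian local $\mathbb F_p$-algebra and let $\mu\in A$ be nilpotent. Naturally in $A$,
$$\operatorname{Ext}^1_A(\mathcal G^\mu,\mathbb G_m)\cong\widehat W(A)/(F-[\mu^{p-1}])\widehat W(A).$$
Here $\widehat W(A)$ consists of the Witt vectors with nilpotent coordinates, almost all zero. The cited theorem computes symmetric Hochschild cohomology, which equals $\operatorname{Ext}^1$ because $\operatorname{Pic}\mathbb A^1_A=0$. Also $\operatorname{Ext}^1_A(\mathbb G_m,\mathbb G_m)=0$.

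**(F3) Height one** ([SGA3, VII$_A$, 7.2 and 7.4]). Let $A$ be an $\mathbb F_p$-algebra. Let $\Gamma$ be a group with coordinate ring $A[Y_1,\dots,Y_j]/(Y_1^p,\dots,Y_j^p)$ and augmentation ideal $(Y_1,\dots,Y_j)$. Differentiation identifies the characters of $\Gamma$ with the linear forms $x$ on $\operatorname{Lie}\Gamma$ satisfying $x(\partial^{[p]})=x(\partial)^p$.

**(F4) Cartier theory** ([La], [Zi]). A smooth formal group over a $\mathbb Z_{(p)}$-algebra $A$ has a module $\mathbf M$ of $p$-typical curves, with operators $F$, $V$ and $[c]$ for $c\in A$. It is functorial in the group and in $A$, and $\mathbf M/V\mathbf M$ is the Lie algebra. If curves $\gamma_i$ lift a basis of the Lie algebra, every curve is uniquely $\sum_{i,s}V^s[c_{i,s}]\gamma_i$. For $\widehat{\mathbb G}_m$ the module is $W(A)$ with its usual operators. In characteristic $p$, the operator $F$ induces $\partial\mapsto\partial^{[p]}$ on the Lie algebra.

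For an $\mathbb F_p$-algebra $A$, the map $V:A\to W_2(A)$ is additive and injective, and
$$F[x]=[x^p],\qquad FVx=V(x^p),\qquad [b]Vx=V(b^px),\qquad Vx\cdot Vy=0 .$$

## 3. Proofs of Theorems B and C

### 3.1. Adding one dimension

Let $G$ be finite flat of order $p^n$ with diagonalizable generic fibre. Choose a composition series $0=\Gamma_0\subset\dots\subset\Gamma_n$ of the character group of $G_K$, and choose $T_j\in\Gamma_j\setminus\Gamma_{j-1}$. For $\mu_{p^n}$, with tautological character $T$, take $T_j=T^{p^{n-j}}$.

Let $G^j$ be the closure in $G$ of the common kernel of $\Gamma_j$, and put $G_{[i,j]}=G^{i-1}/G^j$. Since Cartier duals are finite, $T_j$ extends to a character of $G_{[1,j]}$. By (F1), $G_{[j,j]}=H_{\lambda_j}$ with $T_j=1+\lambda_jX$. Modulo $\lambda_j$, the character $T_j$ is trivial on this subgroup, so it descends to a character
$$\chi_j:G_{[1,j-1]}\otimes R/\lambda_j\to\mathbb G_m .$$

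We use the basic construction of Sekiguchi and Suwa. Let $\mathcal E$ be a smooth affine $R$-group and $\psi$ a character of $\mathcal E\otimes R/\lambda$. Lift $\psi$ to a function $D$ with $D(0)=1$, and put
$$\mathcal E[\psi]=\operatorname{Spec}\mathcal O(\mathcal E)[Y,(D+\lambda Y)^{-1}].$$
Through $t=D+\lambda Y$, its points in a flat $R$-algebra $S$ are the pairs $(x,t)\in\mathcal E(S)\times S^\times$ with $t\equiv\psi(x)\pmod\lambda$. Hence $\mathcal E[\psi]$ is a group, an extension of $\mathcal E$ by $\mathcal G^\lambda$, with generic fibre $\mathcal E_K\times\mathbb G_m$. The construction commutes with flat base change and with restriction to smooth closed subgroups of $\mathcal E$.

**Lemma 3.1.** *Suppose $G_{[i,j-1]}\subset\mathcal E$ is a closed subgroup, and a character $\psi$ of $\mathcal E\otimes R/\lambda_j$ agrees with $\chi_j$ on it. Then $(\mathrm{pr},T_j)$ defines a closed immersion $G_{[i,j]}\subset\mathcal E[\psi]$, which restricts to $H_{\lambda_j}\subset\mathcal G^{\lambda_j}$.*

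*Proof.* The map exists because $G_{[i,j]}$ is flat. It is a morphism of extensions, injective on subgroup and quotient. So it is a finite monomorphism. ∎

To prove that $G$ is Kummer, it therefore suffices to extend $\chi_j$ to $\mathcal E_{j-1}\otimes R/\lambda_j$ at each step. For $\mu_{p^n}$, the resulting generic embedding is that of $\ker\Theta$. If $\lambda_j$ is a unit there is nothing to extend. Otherwise $R/\lambda_j$ is an Artinian local $\mathbb F_p$-algebra.

### 3.2. Proof of Theorem C

Extend $K$ so that $G_K$ is diagonalizable. Suppose that $G_{[1,j-1]}\subset\mathcal E_{j-1}$ has been constructed, with filtered quotient $\mathcal F$. The obstruction to extending $\chi_j$ lies in $\operatorname{Ext}^1_A(\mathcal F,\mathbb G_m)$, where $A=R/\lambda_j$. By dévissage, it suffices to show that every class in $\operatorname{Ext}^1_A(\mathcal G^\mu,\mathbb G_m)$ dies after a finite extension of $K$.

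By (F2) we may assume that $\mu$ is nilpotent in $A$ and that the class is represented by $y\in\widehat W(A)$. We have
$$(F-[\mu^{p-1}])V^i[x]=V^i\big([x^p]-[\mu^{(p-1)p^i}x]\big).$$
After a finite extension, the equation $x^p-\mu^{(p-1)p^i}x=y_i$ has a nilpotent solution. Removing the coordinates one at a time, we may assume $y\in V^i\widehat W(A)$ with $\mu^{p^i}=0$ in $A$. On $V^i\widehat W$ the operator is just $F$. Adjoining $p$-th roots of lifts of the finitely many nonzero coordinates of $y$ kills the class. ∎

### 3.3. Two lemmas

Put $\operatorname{ex}(x)=\sum_{i<p}x^i/i!$ and $C(X,Y)=(X^p+Y^p-(X+Y)^p)/p$.

**Lemma 3.2.** *Suppose $\lambda^{p-1}\mid p$, and let $A$ be a nonzero quotient of $R/\lambda$, so that $\mathcal G^\lambda_A=\mathbb G_{a,A}$.*

1. *Every character of $H_{\lambda,A}$ is the restriction of a character $\operatorname{ex}(wX)$ of $\mathbb G_{a,A}$, with $w^p=0$.*
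2. *Let $c\in A$ with $c^p=0$. If the extension of $\mathbb G_{a,A}$ by $\mathbb G_m$ with cocycle $\operatorname{ex}(cC)$ splits over $H_{\lambda,A}$, then it splits.*

*Proof.* (1) Represent the character by a polynomial $f$ of degree $<p$. Both sides of $f(X+Y)=f(X)f(Y)$ have degree $<p$ in each variable, so the identity holds in $A[X,Y]$. Thus $f'=wf$ with $w=f'(0)$. This gives $f=\operatorname{ex}(wX)$ and $w^p=0$.

(2) Let $E$ be the Artin–Hasse exponential, and put $A'=A[\alpha]/(\alpha^p-c)$. Since $\alpha^{p^2}=0$, the series $E(\alpha X)$ is a polynomial over $A'$. The definition of $E$ gives
$$E(\alpha X)E(\alpha Y)/E(\alpha(X+Y))=\operatorname{ex}(cC).\tag{3.1}$$
So $E(\alpha X)$ defines a morphism from $\operatorname{Spec}A'$ to the scheme $\mathcal T$ of splittings over $H_{\lambda,A}$.

By hypothesis $\mathcal T$ is a trivial torsor under the Cartier dual of $H_{\lambda,A}$. It is therefore finite free of rank $p$. Over the residue field our morphism is $\alpha\mapsto\operatorname{ex}(\alpha X)$, which is a closed immersion because the coefficient of $X$ is $\alpha$. Hence the morphism is an isomorphism. Since $\mathcal T(A)\neq\emptyset$, the element $c$ has a $p$-th root in $A$, and (3.1) splits the extension. ∎

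**Lemma 3.3.** *Let $\lambda'$ be a nonunit dividing $\lambda$ and $p$. Let $\psi=\operatorname{ex}(aX)$ be a character of $\mathcal G^\lambda\otimes R/\lambda'$, where $a\in R$ and $\lambda'\mid a^p$. Then $\mathcal G^\lambda[\psi]\otimes R/\lambda'$ is an extension of $\mathbb G_a$ by $\mathbb G_a$ whose class is represented by a scalar multiple of $C$.*

*Proof.* First regard $a$ and $\lambda$ as variables over $\mathbb Z_{(p)}$. We use the lift of $\psi$ that appears in [To1]:
$$D(X)=\sum_{i<p}\frac{a(a-\lambda)\cdots(a-(i-1)\lambda)}{i!}X^i .$$
Put $P=\prod_{i=0}^{p-1}(a-i\lambda)$. When $a=i\lambda$ with $0\le i<p$, we have $D=(1+\lambda X)^i$. Therefore
$$D(X)D(Y)/D(X+Y+\lambda XY)=1+P\gamma,\qquad\gamma\in\mathbb Z_{(p)}[a,\lambda][[X,Y]].$$
Modulo $P$, the series $\gamma$ is a symmetric additive cocycle. It is homogeneous of weight $-p$ when $a,\lambda$ have weight $1$ and $X,Y$ have weight $-1$.

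Modulo $(p,\lambda,a^p)$ we thus have $\gamma=\sum_{i<p}a^i\gamma_i$, where $\gamma_i\in\mathbb F_p[X,Y]$ is a homogeneous symmetric cocycle of degree $p+i$. Lazard's lemma [La] says that $\gamma_0\in\mathbb F_pC$, and that such a cocycle is a coboundary when its degree is not a power of $p$. The latter applies for $0<i<p$.

Now specialize to $R$, where $\lambda'\mid P$. Use the fibre coordinate $Z$ given by $t=D(X)(1+\lambda'Z)$. The extension then has cocycle $(P/\lambda')\gamma$ modulo $\lambda'$. ∎

### 3.4. Proof of Theorem B

Multiplication by $p$ induces a map $G_{[i,i]}\to G_{[i+1,i+1]}$ that is generically an isomorphism. By (F1), $\lambda_j\mid\lambda_i$ for $i\le j$. So $\mathcal G^{\lambda_i}=\mathbb G_a$ modulo $\lambda_j$.

Put $R_s=R[\pi^{1/p^s}]$ for $s>0$, and $R_s=R$ for $s\le0$. By induction on $j-i$ we construct, over $R_{j-i-2}$, embeddings $G_{[i,j]}\subset\mathcal E_{[i,j]}$ with
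$$\mathcal E_{[j,j]}=\mathcal G^{\lambda_j},\qquad\mathcal E_{[i,j]}=\mathcal E_{[i,j-1]}[\psi_{ij}].$$
Here $\psi_{ij}$ is a character modulo $\lambda_j$ that agrees with $\chi_j$ on $G_{[i,j-1]}$ and, if $j-i\ge2$, extends $\psi_{i+1,j}$. The last condition provides exact sequences
$$0\to\mathcal E_{[i+1,j]}\to\mathcal E_{[i,j]}\to\mathcal G^{\lambda_i}\to0$$
compatible with those of the finite groups.

For $j-i=1$, take for $\psi_{ij}$ the character given by Lemma 3.2(1).

Let $j-i\ge2$ and put $A=R_{j-i-3}/\lambda_j$. Push out the extension $\mathcal E_{[i,j-1]}\otimes A$ along $\psi_{i+1,j}$. This gives a class $o\in\operatorname{Ext}^1_A(\mathbb G_a,\mathbb G_m)$. We claim that $o$ vanishes over $R_{j-i-2}/\lambda_j$.

*Case $j-i=2$.* Here $\psi_{i+1,j}=\operatorname{ex}(wZ)$ with $w^p=0$. By Lemma 3.3, $o$ is represented by $\operatorname{ex}(cC)$ with $c\in wA$. Its restriction to $H_{\lambda_i}$ is the pushout of $G_{[i,j-1]}$ along the restriction of $\chi_j$ to $G_{[i+1,j-1]}$. This pushout splits, because $\chi_j$ is defined on all of $G_{[i,j-1]}$. So $o=0$ by Lemma 3.2(2).

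*Case $j-i\ge3$.* Since $k$ is perfect, every element of $A$ becomes a $p$-th power in $R_{j-i-2}/\lambda_j$. Apply (F2) with $\mu=0$.

The claim shows that $\psi_{i+1,j}$ extends to a character $\psi$ of $\mathcal E_{[i,j-1]}$ over $R_{j-i-2}/\lambda_j$. On $G_{[i,j-1]}$, the character $\chi_j\psi^{-1}$ factors through $H_{\lambda_i}$. Extend it to $\mathcal G^{\lambda_i}$ by Lemma 3.2(1), and multiply $\psi$ by this extension. The product is the required $\psi_{ij}$, and Lemma 3.1 gives the embedding.

The tower $\mathcal E_{[1,j]}$ exhibits $G$ as a Kummer group over $R_{n-3}$. Perfectness of $k$ was used only when $j-i\ge3$, which does not occur for $n\le3$. ∎

## 4. Models attached to matrices

Put $O=\mathbb F_p[[u]]$. For a matrix $\mathsf A$, write $\mathsf A^{(p)}$ for the matrix of $p$-th powers of its entries.

Let $\mathsf A=(a_{ij})\in M_n(O)$ be upper triangular with nonzero diagonal entries. Put
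$$l_j=\operatorname{ord}_u a_{jj},\qquad w_j=(p+2)l_{j+1}\quad(0\le j<n),\qquad w_n=1 .$$
Call $\mathsf A$ *admissible* if

- the matrix $B=(b_{ij})=\mathsf A^{(p)}\mathsf A^{-1}$ has entries in $O$, and
- for every $j$, the $j$-th column of $\mathsf A$ is divisible by $u^{w_j}$.

Then $w_j\le l_j<w_{j-1}$. If $v(p)\ge w_0$, we regard $R/\pi^{w_0}$ as an $O$-algebra by $u\mapsto\pi$.

**Proposition 4.1.** *Let $\mathsf A$ be admissible and suppose $v(p)\ge w_0$. There is a faithfully flat tower $G_n\to\dots\to G_0=0$, where $G_j$ is a model of $\mu_{p^j}$ with tautological character $T_j$, and there are functions $Y_j$ on $G_j$ vanishing at the identity, with the following properties.*

1. *Modulo $\pi^{w_j}$ we have $T_j=1$, and the coordinate ring of $G_j$ is*
$$(R/\pi^{w_j})[Y_1,\dots,Y_j]/(Y_1^p,\dots,Y_j^p).$$
*The basis of its Lie algebra dual to the $dY_i$ satisfies $\partial_i^{[p]}=\sum_{m\le j}b_{im}\partial_m$.*
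2. *The kernel of $G_j\to G_{j-1}$ is $H_{\lambda_j}$ with $v(\lambda_j)=l_j$. Modulo $\lambda_j$, the character $T_j$ is the pullback of the character of $G_{j-1}$ with differential $\partial_i\mapsto a_{ij}$.*

*Proof.* Suppose $G_{j-1}$ is constructed, with $T_0=1$. Let $\lambda=\lambda_j\in R$ lift $a_{jj}$. Property (1) for $G_{j-1}$ holds modulo $\lambda^{p+2}$. We have
$$a_{ij}^p=\sum_{m<j}b_{im}a_{mj}+b_{ij}a_{jj}.\tag{4.1}$$
By (F3), $(a_{ij})_{i<j}$ is therefore the differential of a character of $G_{j-1}\otimes R/\lambda$.

Lift this character to $D\in\mathcal O(G_{j-1})$ with $D(0)=1$. After adding a linear combination of the $\lambda Y_i$, we may assume $\partial_iD\equiv a_{ij}\pmod{\lambda^{p+2}}$. Modulo $\pi^{w_j}$ the character has zero differential, so $D\equiv1\pmod{\pi^{w_j}}$.

Modulo $\lambda^{p+2}$ we have $p=0$ and $D^p=1=T_{j-1}$. Therefore
$$f(Y)=\frac{(D+\lambda Y)^p-T_{j-1}}{\lambda^p}$$
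is a monic polynomial over $\mathcal O(G_{j-1})$, congruent to $Y^p$ modulo $\lambda^2$. Define
$$\mathcal O(G_j)=\mathcal O(G_{j-1})[Y_j]/(f(Y_j)),\qquad T_j=D+\lambda Y_j .$$
This is an order in $K[T_j]/(T_j^{p^j}-1)$. It is stable under comultiplication, because
$$\Delta Y_j=\frac{D\otimes D-\Delta D}{\lambda}+D\otimes Y_j+Y_j\otimes D+\lambda Y_j\otimes Y_j .$$
The counit kills $Y_j$, and the inverse is multiplication by $p^j-1$. So $G_j$ is a model.

Property (2) and the first sentence of (1) are now clear. In fact the truncated polynomial presentation holds modulo $\lambda^2$. Over $R/\lambda^2$, write $\partial_i^{[p]}=\sum_m b'_{im}\partial_m$. Projection to $G_{j-1}$ gives $b'_{im}=b_{im}$ for $m<j$. The differential of $T_j$ sends $\partial_i$ to $a_{ij}$ for all $i\le j$, and it respects $p$-th powers. Comparing with (4.1) gives $b'_{ij}\lambda\equiv b_{ij}\lambda\pmod{\lambda^2}$. Hence $b'_{ij}\equiv b_{ij}$ modulo $\lambda$, and so modulo $\pi^{w_j}$. ∎

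Write $G(\mathsf A)=G_n$. Let $R'/R$ be an extension of discrete valuation rings, with residue field $k'$ and ramification index $e'$. Put $O'=k'[[\varpi]]$. By Cohen's theorem we can fix a surjection $O'\to R'/\pi^{w_0}$. Choose a preimage of $\pi$ and call it $u$. Then $O\subset O'$, the $\varpi$-adic order of $u$ is $e'$, and $O'/u^l=R'/\pi^l$ for $l\le w_0$.

**Proposition 4.2.** *Suppose $G(\mathsf A)_{R'}$ has a filtered embedding. Then there are an upper triangular matrix $\beta\in M_n(O')$ and lifts $\mathbf a_{ij}\in W_2(O'/u^{l_j})$ of $a_{ij}$, for $i<j$, such that*
$$F\mathbf a_{ij}=\sum_{m=i}^{j-1}\Big([b_{im}]\,\mathbf a_{mj}+V(\beta_{im}a_{mj})\Big).\tag{4.2}$$

The essential point is that one matrix $\beta$ serves for all columns $j$.

*Proof.* Work over $R'$. Let $G=G(\mathsf A)_{R'}\subset\mathcal E_n$ be a filtered embedding, and put $\mathcal K_j=\ker(\mathcal E_n\to\mathcal E_j)$.

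*The filtrations agree.* The special fibre of $G$ has order $p^n$ and is killed by Frobenius. It is therefore the Frobenius kernel of $\mathcal E_{n,k'}$. It follows that both fibres of $G\cap\mathcal K_j$ have order $p^{n-j}$. So $G\cap\mathcal K_j$ is flat and equals $\ker(G\to G_j)$. We obtain closed immersions $G_j\subset\mathcal E_j$. By (F1), $\ker(\mathcal E_j\to\mathcal E_{j-1})\cong\mathcal G^{\lambda_j}$.

*The characters extend.* The generic fibre of $\mathcal E_j$ is a split torus, so $T_j$ extends to a character of it. This character is a unit on $\mathcal E_j$, because $\mathcal E_j$ is smooth with irreducible special fibre and the value at the identity is $1$. Its restriction to $\mathcal G^{\lambda_j}$ is a power of $1+\lambda_jX$. Over $A_j=R'/\lambda_j$ it therefore descends to a character $\psi_j$ of $\mathcal E_{j-1}\otimes A_j$. This character extends the one in Proposition 4.1(2).

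*The structure equations.* Lift each $Y_j$ to a function on $\mathcal E_j$. The differentials of the first $j$ lifts form a basis of the cotangent module of $\mathcal E_j$ at the identity, as one checks on the special fibre. Let $\partial_1,\dots,\partial_n$ be the dual basis of $\operatorname{Lie}\mathcal E_n$. Then $\partial_i,\dots,\partial_n$ is a basis of $\operatorname{Lie}\mathcal K_{i-1}$.

Choose a $p$-typical curve $\gamma_i$ in the formal group of $\mathcal K_{i-1}$ with tangent vector $\partial_i$. By (F4),
$$F\gamma_i=\sum_{m\ge i}\sum_{s\ge0}V^s[c_{im,s}]\gamma_m,\qquad c_{im,s}\in R'.$$
Over $A_j$, the groups $G_{j-1}$ and $\mathcal E_{j-1}$ have the same Lie algebra, with matching bases. Thus $c_{im,0}=b_{im}$ in $A_j$ for $i\le m<j$. Moreover $\psi_j(\gamma_i)\in W(A_j)$ has zeroth coordinate $a_{ij}$.

Project the displayed equation to $\mathcal E_{j-1}\otimes A_j$, apply $\psi_j$, and reduce modulo $V^2$. This gives (4.2), where $\beta_{im}\in O'$ is any lift of $c_{im,1}\bmod\pi^{w_0}$. ∎

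We next show that the matrix $B$ can be prescribed to any precision.

**Lemma 4.3.** *Let $B_0\in M_s(O)$ be strictly upper triangular, and let $c\ge1$. There is an admissible $\mathsf A_0\in M_s(O)$ with $\mathsf A_0\equiv0$ and $\mathsf A_0^{(p)}\mathsf A_0^{-1}\equiv B_0$ modulo $u^c$.*

*Proof.* By adding multiples of $u^c$, we may assume that all superdiagonal entries of $B_0$ are nonzero. Let $P$ be the matrix with rows $f_1=(1,0,\dots,0)$ and $f_{i+1}=f_i^{(p)}B_0$. It is upper triangular with nonzero diagonal. It satisfies $P^{(p)}B_0=JP$, where $J$ has ones on the superdiagonal and zeros elsewhere.

For positive integers $\sigma_1,\dots,\sigma_s$, let $Z$ be the upper triangular matrix with $Z_{ij}=u^{p^i\sigma_j}$ for $i\le j$. Then
$$Z^{(p)}Z^{-1}=J+E,\qquad E=\operatorname{diag}(Z_{ii}^p)\,Z^{-1}.$$
By Cramer's rule, row $i$ of $E$ is an integral multiple of $Z_{ii}^{p-1}/(Z_{i+1,i+1}\cdots Z_{ss})$.

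Put $\mathsf A_0=P^{-1}Z$. Then
$$\mathsf A_0^{(p)}\mathsf A_0^{-1}=B_0+(P^{(p)})^{-1}EP .$$
Column $j$ of $\mathsf A_0$ depends only on $\sigma_j$, and it tends to zero as $\sigma_j\to\infty$. All requirements are met by choosing $\sigma_s,\sigma_{s-1},\dots,\sigma_1$ successively, each large enough. ∎

**Proposition 4.4.** *Let $B_0\in M_s(O)$ be strictly upper triangular. Let $X_1,\dots,X_M\in O^s$ be column vectors, let $L_1,\dots,L_M$ be positive integers, and put $L_{M+1}=1$. Assume that, for every $\nu$,*
$$X_\nu^{(p)}\equiv B_0X_\nu \pmod{u^{2L_\nu}},\qquad u^{(p+2)L_{\nu+1}}\ \text{divides}\ X_\nu\ \text{and}\ u^{L_\nu}.$$
*Then there is an integer $e_0$ such that every $R$ with $v(p)\ge e_0$ carries a model $G$ of $\mu_{p^{s+M}}$ with the following property. If $G_{R'}$ has a filtered embedding, there are an upper triangular $\beta\in M_s(O')$ and lifts $\mathbf X_\nu\in W_2(O'/u^{L_\nu})^s$ of the $X_\nu$ such that*
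$$F\mathbf X_\nu=[B_0]\,\mathbf X_\nu+V(\beta X_\nu)\qquad\text{for all }\nu.\tag{4.3}$$
*Here $[B_0]$ is the matrix of Teichmüller lifts of the entries of $B_0$.*

*Proof.* Apply Lemma 4.3 with $c=(p+2)L_1$, and put
$$\mathsf A=\begin{pmatrix}\mathsf A_0&X_1\ \cdots\ X_M\\0&\operatorname{diag}(u^{L_\nu})\end{pmatrix}.$$
The diagonal blocks of $B=\mathsf A^{(p)}\mathsf A^{-1}$ are $B'=\mathsf A_0^{(p)}\mathsf A_0^{-1}$ and $\operatorname{diag}(u^{(p-1)L_\nu})$. Column $\nu$ of its upper right block is $(X_\nu^{(p)}-B'X_\nu)/u^{L_\nu}$, which is divisible by $u^{L_\nu}$. So $\mathsf A$ is admissible. Take $e_0=w_0$ and $G=G(\mathsf A)$.

Consider (4.2) with $i\le s$ and $j=s+\nu$. For $s<m<j$ we have $a_{mj}=0$ and $b_{im}\equiv0\pmod{u^{L_\nu}}$, so these terms vanish. What remains is (4.3). ∎

## 5. Proof of Theorem A

We construct data for which (4.3) has no solution. The contradiction comes from von Staudt's classical construction of addition. Point–line configurations are a well-known source of lifting obstructions; see for instance [Va].

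**Lemma 5.1.** *Let $S$ be a local ring of residue characteristic $p$. If the points and lines of $\mathbb P^2(\mathbb F_p)$ lift to $\mathbb P^2_S$ with all incidences preserved, then $p=0$ in $S$.*

*Proof.* Over $S$, two points with distinct reductions lie on a unique line, and dually. After a change of coordinates, the points $(1:0:0)$, $(0:1:0)$, $(0:0:1)$, $(1:1:1)$ lift to the points with the same coordinates. The same then holds for the lines $y=0$ and $y=z$, and for the point $(1:1:0)$.

Suppose that, for an integer $i$, the lift of $(i:0:1)$ is $(i:0:1)$. The line joining it to $(1:1:0)$ meets $y=z$ in $(i+1:1:1)$. The line joining that point to $(0:1:0)$ meets $y=0$ in $(i+1:0:1)$. So the assertion holds for $i+1$. By induction, $(p:0:1)=(0:0:1)$ over $S$. ∎

### 5.1. The data

Choose vectors $P_1,\dots,P_N\in\mathbb F_p^3$ representing the points of $\mathbb P^2(\mathbb F_p)$, and linear forms $\ell_1,\dots,\ell_N$ representing the lines. Put $\epsilon_{am}=\ell_m(P_a)$. Fix a basis $\mathcal B$ of the $(N-3)$-dimensional space $\{c\in\mathbb F_p^N:\sum_a c_aP_a=0\}$. Set
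$$q=p^{r+4},\qquad d=2N-2,\qquad Q=qp^d,\qquad h=r+2N+5,$$
$$d_a=2(N-a),\qquad s_a=N+1-a\qquad(1\le a\le N).$$
Then $p^h=p^3Q$. Since $N<p^3$, we also have $Np^{d+1}<Q$.

Let $\mathcal C=(O[t]/t^{p^h})^N$, with standard idempotents $\mathbf e_m$. The *generators of level $a$* are
$$x_a=\sum_m\epsilon_{am}(u^mt^q)^{p^{d_a}}\mathbf e_m,\qquad y_{am}=u^{s_a}t\,\mathbf e_m\quad(\text{for }\epsilon_{am}\ne0).$$
They satisfy the *relations*
$$u^{s_aqp^{d_a}}x_a-\sum_{m:\ \epsilon_{am}\ne0}\epsilon_{am}u^{mp^{d_a}}y_{am}^{\,qp^{d_a}}=0\qquad(1\le a\le N),\tag{I}$$
$$\sum_ac_a\,x_a^{\,p^{d-d_a}}=0\qquad(c\in\mathcal B).\tag{II}$$
Give the $a$-th relation (I) level $a$, and give the relations (II) level $N$. Each relation has the form $\sum_zb_zz^{p^{i_z}}=0$, where $z$ runs over generators, $b_z\in O$ and $0\le i_z<h$.

Form a column vector $X\in\mathcal C^s$ from blocks of length $h$:

- each generator $z$ contributes the block $(z,z^p,\dots,z^{p^{h-1}})$;
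- each relation contributes a block of zeros.

Order the blocks by decreasing level, with the relation blocks first within each level. Define the matrix $B_0$ as follows:

- a row that is not last in its block has a single nonzero entry, a $1$ on the superdiagonal;
- the last row of a generator block is zero;
- the last row of a relation block has the entries $b_z$ in the positions of the $z^{p^{i_z}}$.

Then $B_0$ is strictly upper triangular, and $X^{(p)}=B_0X$.

There are $N(p^2+1)$ generators and $2N-3$ relations. With $M=Nh$ we get $s+M=c_ph\le n$. Add zero entries at the top of $X$, and corresponding zero rows and columns to $B_0$, so that $s+M=n$.

Assign to each $\nu\in\{1,\dots,M\}$ a *type* $m\in\{1,\dots,N\}$, using each type exactly $h$ times. Put
$$\tau_\nu=Q\big((p+2)p^2Q\big)^{M-\nu},\qquad L_\nu=p^2Q\,\tau_\nu .$$
If $\nu$ has type $m$, let $X_\nu$ be the $m$-th component of $X$, written with degree $<p^h$ in $t$ and evaluated at $t=u^{\tau_\nu}$.

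We have $p^h\tau_\nu\ge2L_\nu$ and $L_\nu\ge\tau_\nu\ge(p+2)L_{\nu+1}$, and $t$ divides $X$. So Proposition 4.4 applies. It yields $e_0$ and a model $G$ of $\mu_{p^n}$.

Suppose that $G_{R'}$ has a filtered embedding and that $p^{r+1}\nmid e'$. Then (4.3) has a solution. We derive a contradiction.

### 5.2. Lifting the relations

Put $A_\nu=O'/u^{L_\nu}$ and $A=\prod_\nu A_\nu$. The evaluations above define a ring homomorphism $\operatorname{sp}:\mathcal C\otimes_OO'\to A$.

Let $\Lambda_a\subset\mathcal C\otimes_OO'$ be the $O'$-span of all $z^{p^i}$, where $z$ is a generator of level $\le a$. The subgroup $V(\operatorname{sp}\Lambda_a)\subset W_2(A)$ is stable under $F$ and under multiplication by $[b]$ for $b\in O$.

Regard (4.3) as a single equation over $W_2(A)$. Since $\beta$ is upper triangular and independent of $\nu$, the term involving $\beta$ in a row of level $\le a$ lies in $V(\operatorname{sp}\Lambda_a)$. Write
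$$\mathbf z=[\operatorname{sp}z]+V\delta_z\qquad(\delta_z\in A)$$
for the first lifted entry in the block of the generator $z$.

Take a relation of level $a$, and work modulo $V(\operatorname{sp}\Lambda_a)$. For a generator $z$ of level $\le a$, the lifted block is $(\mathbf z,F\mathbf z,\dots,F^{h-1}\mathbf z)$. The first lifted entry of the relation block lifts $0$, so it has the form $V\omega_0$. The rows of that block give $F^hV\omega_0\equiv\sum_z[b_z]F^{i_z}\mathbf z$. Since $Q\mid p^h$, we obtain
$$\sum_z[b_z]F^{i_z}\mathbf z=V(\omega^Q+\operatorname{sp}\xi)\qquad\text{for some }\omega\in A,\ \xi\in\Lambda_a.\tag{5.1}$$

Put $\theta_a=\delta_{x_a}^{\,p^{d-d_a}}$. By a *$p$-polynomial* we mean a polynomial $\sum_{i<h}g_it^{p^i}$ over $k'((\varpi))$. The components of an element of $\Lambda_a$ are $p$-polynomials. We normalize the valuation $\operatorname{ord}$ of $k'((\varpi))$ by $\operatorname{ord}u=1$.

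### 5.3. Projections

Let $\mathcal L=k'((\varpi^Q))$. It contains all $Q$-th powers, and in particular all the $u^{\tau_\nu}$.

The $\varpi$-adic orders of the elements $u^{mp^{d+1}}$, $0\le m\le N$, are distinct modulo $Q=p^{r+d+4}$. Indeed, a nonzero difference $e'(m-m')p^{d+1}$ has $p$-adic valuation at most $r+2+(d+1)$. This is the only place where the hypothesis on $e'$ is used.

Complete these elements by powers of $\varpi$ to a family with exactly one $\varpi$-adic order in each class modulo $Q$. This family is an $\mathcal L$-basis of $k'((\varpi))$. The order of a linear combination of its members is the least order of a term.

For $1\le m\le N$, let $\rho_m$ be the projection onto $\mathcal L\,u^{mp^{d+1}}$ in this basis. Then:

- $\rho_m$ is $\mathcal L$-linear;
- $\rho_m$ kills $\mathcal L\,u^{m'p^{d+1}}$ for $0\le m'\le N$, $m'\ne m$, and in particular kills $Q$-th powers;
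- $\rho_m$ does not decrease orders, so it acts on every $A_\nu$.

We apply $\rho_m$ to polynomials in $t$ coefficient by coefficient. This commutes with evaluation at $t=u^{\tau_\nu}$.

### 5.4. The relations (I) preserve the incidences

**Lemma 5.2.** *Suppose $\epsilon_{am}=0$. There is a $p$-polynomial $g_{am}$, whose coefficient of $t^{pQ}$ has order at least $pQ$, such that for every $\nu$ of type $m$,*
$$\rho_m(\theta_{a,\nu})\equiv g_{am}(u^{\tau_\nu})\pmod{u^{L_\nu-NpQ}}.$$

*Proof.* All generators of level $a$ have zero $m$-th component. Take the $\nu$-component of (5.1) for the $a$-th relation (I). Both sides lie in the image of $V$. Cancel $V$ and raise to the power $p^{d-d_a}$. This gives, in $A_\nu$,
$$u^{s_apQ}\theta_{a}-\sum_{m':\ \epsilon_{am'}\neq0}\epsilon_{am'}u^{m'p^{d+1}}\delta_{y_{am'}}^{\,Q}=\omega^{Qp^{d-d_a}}+\xi_m(u^{\tau_\nu})^{p^{d-d_a}}.$$
Every $m'$ in the sum differs from $m$. Applying $\rho_m$ therefore gives the congruence, with
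$$g_{am}=u^{-s_apQ}\rho_m\big(\xi_m^{\,p^{d-d_a}}\bmod t^{p^h}\big).$$

It remains to bound the coefficient of $t^{qp^{d_a+1}}$ in $\xi_m$. Only generators of level $a'<a$ contribute to $\xi_m$. The powers of $x_{a'}$ have $t$-degree at least $qp^{d_a+2}$, so they do not contribute to this coefficient. The powers of $y_{a'm}$ contribute multiples of $u^{(s_a+1)qp^{d_a+1}}$, because $s_{a'}\ge s_a+1$. Hence the coefficient of $t^{pQ}$ in $g_{am}$ has order at least $(s_a+1)pQ-s_apQ=pQ$. ∎

### 5.5. The relations (II) preserve the linear dependences

For $c\in\mathcal B$, define $\kappa_{cm}\in\mathbb F_p$ by
$$\sum_a[c_a][\epsilon_{am}]=V\kappa_{cm}\quad\text{in }W_2(\mathbb F_p).$$
Apply (5.1) to the relation (II) indexed by $c$. We obtain $\zeta_c\in\Lambda_N$ such that, for every $\nu$ of type $m$,
$$\kappa_{cm}u^{mp^{d+1}}t^{pQ}+\sum_ac_a\theta_{a,\nu}=\omega_{c,\nu}^Q+\zeta_{c,m}(t)\qquad\text{in }A_\nu,\text{ at }t=u^{\tau_\nu}.\tag{5.2}$$

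Write $\zeta_c$ as an $O'$-linear combination of the $z^{p^i}$. Let $\gamma_{ca}\in k'$ be the residue of the coefficient of $x_a^{\,p^{d+1-d_a}}$. It does not depend on $m$. The generators $y_{am}$ contribute multiples of $u^{pQ}$ to the coefficient of $t^{pQ}$ in $\zeta_{c,m}$. That coefficient is therefore
$$u^{mp^{d+1}}\sum_a\gamma_{ca}\epsilon_{am}+(\text{terms of order}>mp^{d+1}).\tag{5.3}$$
The same description holds after applying $\rho_m$.

**Lemma 5.3.** *There are $\eta_{am}\in k'$, with $\eta_{am}=0$ whenever $\epsilon_{am}=0$, such that*
$$\kappa_{cm}-\sum_a\gamma_{ca}\epsilon_{am}+\sum_ac_a\eta_{am}=0\qquad\text{for all }c\in\mathcal B\text{ and all }m.$$

*Proof.* Fix $m$, and suppose that this linear system in the unknowns $\eta_{am}$ has no solution. Then there are $f_c\in k'$ such that
$$\sum_cf_cc_a=0\ \text{ whenever }\epsilon_{am}\ne0,\qquad\sum_cf_c\Big(\kappa_{cm}-\sum_a\gamma_{ca}\epsilon_{am}\Big)\ne0 .$$
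Define the $p$-polynomial
$$g=\sum_cf_c\Big(\kappa_{cm}u^{mp^{d+1}}t^{pQ}+\sum_{a:\ \epsilon_{am}=0}c_ag_{am}-\rho_m\zeta_{c,m}\Big)=\sum_{i<h}g_it^{p^i}.$$
By (5.3) and Lemma 5.2, its coefficient of $t^{pQ}$ has order exactly $mp^{d+1}$.

Apply $\rho_m$ to (5.2), multiply by $f_c$, and sum over $c$. The terms $\theta_{a,\nu}$ with $\epsilon_{am}\ne0$ cancel. Lemma 5.2 then gives
$$\operatorname{ord}g(u^{\tau_\nu})\ge L_\nu-NpQ\qquad\text{for all }\nu\text{ of type }m.\tag{5.4}$$

On the other hand, the function $\tau\mapsto\min_i(\operatorname{ord}g_i+p^i\tau)$ has at most $h-1$ break points. There are $h$ distinct values $\tau_\nu$ of type $m$. At one of them the minimum is attained by a single term. For this $\nu$,
$$\operatorname{ord}g(u^{\tau_\nu})\le mp^{d+1}+pQ\tau_\nu<Q+pQ\tau_\nu .$$
This contradicts (5.4), because $L_\nu-pQ\tau_\nu\ge pQ\tau_\nu\ge pQ^2\ge(N+1)pQ$. ∎

### 5.6. Conclusion

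In the local ring $S=W_2(k')$, put
$$\tilde c_a=[c_a]-V\gamma_{ca},\qquad\tilde\epsilon_{am}=[\epsilon_{am}]+V\eta_{am}.$$
Lemma 5.3 says that $\sum_a\tilde c_a\tilde\epsilon_{am}=0$ for all $c$ and $m$, and that $\tilde\epsilon_{am}=0$ whenever $\epsilon_{am}=0$.

The $N-3$ vectors $\tilde c\in S^N$ have linearly independent reductions. The quotient of $S^N$ by their span is therefore free of rank $3$. Identify it with $S^3$ so that the image $\tilde P_a$ of the $a$-th basis vector lifts $P_a$.

For each $m$, the column $(\tilde\epsilon_{am})_a$ defines a linear form $\tilde\ell_m$ on this quotient. It lifts $\ell_m$, and $\tilde\ell_m(\tilde P_a)=0$ whenever $\ell_m(P_a)=0$. We have lifted all points, lines and incidences of $\mathbb P^2(\mathbb F_p)$ to $S$. Since $p\ne0$ in $W_2(k')$, this contradicts Lemma 5.1.

Hence $G_{R'}$ has no filtered embedding, and Theorem A is proved. ∎
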